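\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cyc}{Cyc}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\und}[1]{\underline{#1}}

\begin{document}
\title{On schurity of the groups $\ZZ_3\times\ZZ_{3^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is Schur if all $S$-rings over it come from permutation groups containing its regular representation. Ryabov proved that $\ZZ_3\times\ZZ_{3^n}$ is a Schur group for every $n\geq 1$. We give a short proof of this theorem. It needs no computer calculations, and apart from the elementary properties of $S$-rings it uses only Schur's first theorem on multipliers.
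\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group with identity $e$. For $X\subseteq G$ we write $\und{X}=\sum_{x\in X}x\in\ZZ G$ and $X^{-1}=\{x^{-1}:x\in X\}$.

\begin{defn}
Take a partition of $G$ that has $\{e\}$ as a class and is invariant under $X\mapsto X^{-1}$. If the $\ZZ$-span $\A$ of the elements $\und{X}$, where $X$ runs over the classes, is a subring of $\ZZ G$, then $\A$ is an \emph{$S$-ring} over $G$ and the classes are its \emph{basic sets}.
\end{defn}

Schur \cite{Schur} showed that if a group $\Gamma\leq\sym(G)$ contains the right translations, then the orbits of the stabilizer $\Gamma_e$ form such a partition.

\begin{defn}[P\"oschel \cite{Po}]
The $S$-rings obtained in this way are \emph{schurian}. If there are no other $S$-rings over $G$, then $G$ is a \emph{Schur group}.
\end{defn}

Nonschurian $S$-rings were discovered by Wielandt \cite{Wi}. By P\"oschel's work \cite{Po}, cyclic $p$-groups of odd order are Schur, and for $p\geq 5$ no other $p$-group is. For $p=3$ the results of \cite{EKP,PV,Ry1} left a single family undecided. It was settled by Ryabov \cite{Ry2}.

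\begin{theo}\label{main}
For every $n\geq 1$, all $S$-rings over $\ZZ_3\times\ZZ_{3^n}$ are schurian.
\end{theo}

As explained in \cite{Ry2}, it follows that the noncyclic Schur $p$-groups of odd order are $\ZZ_3^3$ and the groups of Theorem~\ref{main}. The theorem is also a part of the recent classification of abelian Schur groups \cite{Ry3}, where it is quoted from \cite{Ry2}.

The proof in \cite{Ry2}, the only one we know of, is modelled on the treatment of $\ZZ_2\times\ZZ_{2^n}$ by Muzychuk and Ponomarenko \cite{MP}. It lists the $S$-rings with trivial radical by a long case analysis. It depends on computer calculations for $n\leq 3$, on both of Schur's theorems on multipliers, on the separating subgroup theorem, and on the theories of primitive, circulant and quasi-thin $S$-rings. Of these tools we need only the first theorem on multipliers. Cyclic $3$-groups are treated by the same argument, so P\"oschel's theorem is not needed either.

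As in \cite{MP,Ry2}, we argue by induction through generalized wreath products and examine basic sets according to the orders of their elements. Individual arguments taken from those papers are credited where they occur, and are proved in full. The proof is shorter for four reasons.
\begin{enumerate}
\item Symmetrization does not change radicals (Lemma~\ref{symm}), so the wreath decomposition can be found in a symmetric $S$-ring.
\item One quadratic identity determines the basic set of a cube of order $3$ (Lemma~\ref{T}). One inequality then disposes of the nonregular basic sets (Theorem~\ref{nonreg}).
\item The longest cases in \cite{Ry2} concern basic sets of size $3$ and $6$. They reduce to finding the regular spanning subgraphs of a triangle and of a hexagon (Section~\ref{secreg}).
\item The section of the wreath product can always be chosen of one very simple type (Theorem~\ref{struct}), so a single gluing lemma suffices.
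\end{enumerate}

\section{Preliminaries}

From now on $G$ is abelian of odd order and $\A$ is an $S$-ring over $G$. The basic set containing $x$ is denoted by $T_x$, and $x\sim y$ means that $T_x=T_y$. Unions of basic sets are \emph{$\A$-sets}, and the subgroups among them are \emph{$\A$-subgroups}. For $X\subseteq G$ put
$$X^\#=X\setminus\{e\},\quad X^\pm=X\cup X^{-1},\quad X^{(k)}=\{x^k:x\in X\},\quad \rad(X)=\{g\in G:gX=X\},$$
and let $x^\pm=\{x,x^{-1}\}$. A subset of $G$, or an element of $\ZZ G$, is \emph{$L$-invariant} if multiplication by elements of the subgroup $L$ does not change it. A subset is \emph{regular} if all its elements have the same order. A \emph{line} is a subgroup of order $3$.

The following textbook facts (see \cite[Chapter IV]{Wi} and \cite[Section 2]{MP}) are all that we assume.

\begin{enumerate}
\item[(F1)] The group elements that enter an element of $\A$ with a given coefficient form an $\A$-set. If $X$ and $Y$ are $\A$-sets, then so are $XY$, $\langle X\rangle$ and $\rad(X)$.
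\item[(F2)] If $V,W$ are $\A$-sets and $x\sim y$, then $|xV\cap W|=|yV\cap W|$. In particular, a basic set $X$ meets each coset of an $\A$-subgroup $H$ in $0$ or $\lambda$ elements, with $\lambda$ independent of the coset, and so
\begin{equation}\label{count}
\sum_{g\in H}|X\cap gX|=\lambda|X|.
\end{equation}
\item[(F3)] If $L\leq U$ are $\A$-subgroups, then the images in $U/L$ of the basic sets contained in $U$ are the basic sets of an $S$-ring $\A_{U/L}$.
\item[(F4)] (Schur's theorem on multipliers.) If $X$ is a basic set and $k$ is coprime to $|G|$, then $X^{(k)}$ is a basic set.
\end{enumerate}

The group $\aut(\A)$ consists of the permutations $f$ of $G$ such that $f(x)f(y)^{-1}\sim xy^{-1}$ for all $x,y$. It permutes the cosets of every $\A$-subgroup. The ring $\A$ is schurian exactly when $\aut(\A)_e$ is transitive on each basic set. This holds if the basic sets are the orbits of a group $K\leq\aut(G)$; in that case $\A$ is \emph{cyclotomic} and we write $\A=\cyc(K,G)$.

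The elements of $\A$ fixed by inversion form an $S$-ring $\A^+$, whose basic sets are the sets $T_x^\pm$. The $\A^+$-subgroups are the same as the $\A$-subgroups.

\begin{lemm}\label{symm}
For every basic set $X$ of $\A$ we have $\rad(X)=\rad(X^\pm)$.
\end{lemm}

\begin{proof}
Let $X\neq X^{-1}$ and $L=\rad(X^\pm)$. Clearly $\rad(X)\leq L$. By (F2), an $L$-coset meeting both $X$ and $X^{-1}$ would have $2\lambda$ elements. Since $|L|$ is odd, $X$ is a union of $L$-cosets.
\end{proof}

\begin{defn}
An element $w\in G$ is \emph{rigid} if $w^\pm$ is an $\A$-set. The $S$-ring $\A$ is \emph{rigid} if $G=\langle a\rangle\times\langle b\rangle$ for some rigid, possibly trivial, elements $a$ and $b$.
\end{defn}

Every $S$-ring over a group of order $1$ or $3$ is rigid. \emph{All powers of a rigid element $w$ are rigid}, because the elements $\xi_k=w^k+w^{-k}$ satisfy $\xi_{k+1}=\xi_1\xi_k-\xi_{k-1}$.

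\begin{lemm}\label{rigid}
Let $G=\langle a\rangle\times\langle b\rangle$ with $a,b$ rigid, and let $\Sigma$ be the group of the automorphisms $a\mapsto a^{\pm1}$, $b\mapsto b^{\pm1}$, the signs being independent. Then $\A=\cyc(K,G)$ for some $K\leq\Sigma$, and only the identity of $\aut(\A)$ fixes both $e$ and $ab$.
\end{lemm}

\begin{proof}
The orbits $(a^i)^\pm(b^j)^\pm$ of $\Sigma$ are $\A$-sets, so each basic set lies in one of them. Put $g=ab$. We claim that for $\sigma\in\Sigma$
\begin{equation}\label{base}
u'\sim u\ \text{ and }\ u'(g^\sigma)^{-1}\sim ug^{-1}\quad\Longrightarrow\quad u'=u^\sigma.
\end{equation}
Write $u=a^ib^j$ and $u'=(a^{i'}b^{j'})^\sigma$. Then $i'\equiv\pm i$ and $i'-1\equiv\pm(i-1)$ modulo the odd number $|a|$, which forces $i'\equiv i$. Likewise $j'\equiv j$ modulo $|b|$. This proves \eqref{base}, and the case $\sigma=1$ gives the last assertion of the lemma.

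Let $K$ consist of those $\sigma\in\Sigma$ that preserve every basic set. If $g^\sigma\sim g$, then for each $u$ the $\A$-set $T_uT_{ug^{-1}}^{-1}$ contains $g$ and hence $g^\sigma$. By \eqref{base} this gives $u^\sigma\sim u$, so $\sigma\in K$. Now let $u'\sim u$. Then $u'\in T_gT_{ug^{-1}}$, so $u'(g^\sigma)^{-1}\sim ug^{-1}$ for some $\sigma\in\Sigma$ with $g^\sigma\sim g$. Thus $\sigma\in K$ and $u'=u^\sigma$.
\end{proof}

\begin{defn}
Given $\A$-subgroups $L\leq U$, we call $\A$ the \emph{$U/L$-wreath product} if all basic sets outside $U$ are $L$-invariant. The case $U=G$ is allowed.
\end{defn}

By Lemma~\ref{symm}, it is enough to check this condition for $\A^+$. The next lemma is a special case of the criterion of Evdokimov and Ponomarenko \cite[Theorem 1.2]{EP}, which is applied in the same way in \cite{MP,Ry2}.

\begin{lemm}\label{glue}
Let $\A$ be the $U/L$-wreath product. If $\A_U$ and $\A_{G/L}$ are schurian and $\A_{U/L}$ is rigid, then $\A$ is schurian.
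\end{lemm}

\begin{proof}
The groups $\aut(\A_U)_e$ and $\aut(\A_{G/L})_e$ induce subgroups of $\Delta=\aut(\A_{U/L})_e$ that are transitive on each basic set of $\A_{U/L}$. By Lemma~\ref{rigid} some point has trivial stabilizer in $\Delta$. Hence both subgroups are equal to $\Delta$.

Let $\varphi\in\aut(\A_{G/L})_e$. For each coset $Ur$ fix the representative $r$ and an element $r'$ with $\varphi(Lr)=Lr'$, taking $r=r'=e$ for the coset $U$. The map $Lu\mapsto\varphi(Lur)r'^{-1}$ belongs to $\Delta$, so it is induced by some $f_r\in\aut(\A_U)_e$. Put $f(ur)=f_r(u)r'$ for $u\in U$. Then $f$ is a permutation of $G$ that fixes $e$ and induces $\varphi$. The condition $f(x)f(y)^{-1}\sim xy^{-1}$ holds inside a $U$-coset by the choice of $f_r$. It holds for $x,y$ in different $U$-cosets because it holds modulo $L$ and the basic sets outside $U$ are $L$-invariant. Thus $f\in\aut(\A)_e$. Moreover, every element of $\aut(\A_U)_e$ can serve as $f_e$ for a suitable $\varphi$.

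Consequently $\aut(\A)_e$ is transitive on each basic set inside $U$, and on the $L$-cosets of each basic set outside $U$. It remains to note that for every $l\in L$ it contains the permutation that fixes $U$ pointwise and multiplies $G\setminus U$ by $l$.
\end{proof}

\begin{lemm}\label{nine}
The group $G=\ZZ_3\times\ZZ_3$ is Schur.
\end{lemm}

\begin{proof}
The basic sets of $\A^+$ define a partition of the set of four lines. If two classes are singletons, then $\A$ is rigid and Lemma~\ref{rigid} applies. If the type of the partition is $1+3$, then $\A$ is the $L/L$-wreath product for a line $L$ and Lemma~\ref{glue} applies.

Let the type be $2+2$ or $4$. A basic set $X\neq X^{-1}$ would have size $2$ or $4$, respectively. If $X=\{a,b\}$, then $\und{X}^2=a^2+b^2+2ab$, so the line $\langle ab\rangle$ is an $\A$-subgroup, which is false. If $|X|=4$, then $\und{X}\,\und{X^{-1}}=4e+\mu\und{G^\#}$ with an integer $\mu$ such that $8\mu=12$, which is absurd. So $\A=\A^+$. Since $\aut(G)$ contains the inversion and induces all permutations of the lines, $\A$ is cyclotomic.
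\end{proof}

We now fix the notation used up to the end of Section~\ref{secwr}. Let $\A$ be an $S$-ring over $D=\ZZ_3\times\ZZ_{3^n}$, where $n\geq2$. Since we shall pass to quotients, \emph{we also allow $D=\ZZ_{3^n}$, $n\geq 2$}. Put $D_m=\{g\in D:|g|\leq 3^m\}$ and $E=D_1$. Let $Z=\langle c\rangle$ be the line contained in all cyclic subgroups of order at least $9$.

If $|x|=3^m\geq9$, then $D_m\setminus D_{m-1}=(xD_{m-1})^\pm$, and the group $P=\langle x^3\rangle$ depends only on $m$. If, in addition, $D$ is noncyclic and $s\in E\setminus Z$, then $D_{m-1}=P\times\langle s\rangle$ and there are exactly three cyclic subgroups of order $3^m$. Their sets of generators are $(xs^iP)^\pm$, $i=0,1,2$.

The following consequence of (F4) is essentially contained in \cite[Section 2]{Ry2}.

\begin{lemm}\label{mult}
Let $X\neq\{e\}$ be a basic set, $3^m$ the least order of its elements, and $X_0$ the set of its elements of that order.
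\begin{enumerate}
\item The set $X\setminus X_0$ is $Z$-invariant.
\item If $m\geq2$ and $X$ is not $Z$-invariant, then $X^{(\tau)}\neq X$ for $\tau=1+3^{m-1}$, and $X\cap\langle x\rangle\subseteq x^\pm$ for all $x\in X_0$. In particular, $|X_0|\leq6$ and $X_0$ meets each $Z$-coset at most once.
\end{enumerate}
\end{lemm}

\begin{proof}
If $|y|\geq9$ and $k=1+|y|/3$, then $yZ=\{y,y^k,y^{k^2}\}$. For $y\in X\setminus X_0$ the $k$-th power map fixes $X_0$ pointwise, so $X^{(k)}=X$ by (F4). This proves (1).

In (2), the equality $X^{(\tau)}=X$ would make $X_0$ $Z$-invariant as well. Let $x\in X_0$. By (F4), the residues $k$ with $x^k\in X$ form a subgroup of $(\ZZ/3^m\ZZ)^*$. The latter group is cyclic of order $2\cdot3^{m-1}$, and the subgroup misses the element $\tau$ of order $3$. So it lies in $\{\pm1\}$.
\end{proof}

\section{$S$-rings over $D$: basic sets that meet $E$}

Put
$$T=T_c^\pm,\qquad H=\langle T\rangle,\qquad h=|H|.$$
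Thus $H$ is the least $\A$-subgroup containing $Z$. By (F1), \emph{every $Z$-invariant $\A$-set or element of $\A$ is $H$-invariant}. Since $|X\cap gX|=|X\cap g^{-1}X|$, (F2) shows that for every $\A$-set $X$
\begin{equation}\label{shift}
|X\cap gX|=|X\cap cX|,\qquad g\in T.
\end{equation}
The two lemmas of this section take the place of \cite[Section 3]{Ry2}. The use of \eqref{shift} in counting arguments, here and in the next section, comes from \cite{MP,Ry2}.

\begin{lemm}\label{T}
One of the following statements holds:
\begin{enumerate}
\item $T=H^\#$;
\item $H$ is noncyclic and $T=H\setminus S$ for a line $S$;
\item $H=E$, $h=9$ and $|T|=4$.
\end{enumerate}
Moreover, if $H\nleq E$, then $T$ is a basic set of $\A$.
\end{lemm}

\begin{lemm}\label{cyclicH}
Suppose that $H$ is cyclic.
\begin{enumerate}
\item If $X$ is a basic set and $|X\cap sZ|=1$ for some $s\in E\setminus Z$, then $X\subseteq E$.
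\item If no line other than $Z$ is an $\A$-subgroup, then every basic set that meets $E\setminus Z$ is $H$-invariant.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Lemma \ref{T}]
Let $t=|T|$ and $T\cap E=S_1^\#\cup\dots\cup S_d^\#$, where the $S_i$ are distinct lines. By Lemma~\ref{mult}(1), the element $\xi=\und{T}+de$ is congruent to $\und{S_1}+\dots+\und{S_d}$ modulo the ideal of $Z$-invariant elements of $\ZZ D$. Since $\und{S_i}^2=3\und{S_i}$ and $\und{S_i}\,\und{S_j}=\und{E}$ for $i\neq j$, the element $\xi^2-3\xi\in\A$ is $Z$-invariant, hence $H$-invariant. It is supported on $H$, so it is a multiple of $\und{H}$. Comparing the sum of its coefficients with its coefficient at $e$, we get
$$(t+d)(t+d-3)=(t+d^2-3d)\,h.$$
If $d=1$ and $t=2$, then $T=Z^\#$. If $d=1$ and $t>2$, or if $d=4$, then $h=t+1$. In these cases (1) holds. If $d=3$, then $h=t+3$ and $H\geq E$, so $H\setminus T$ is the fourth line and (2) holds. If $d=2$, then $h=t+3+4/(t-2)$ with $t\geq4$. As $h$ is odd, $t=4$ and (3) holds.

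For the last assertion we argue as in \cite[Lemma 3.3]{Ry2}. Let $X=T_c\nsubseteq E$ and $\alpha=|X\setminus cX|$. Each $Z$-coset in $E$ contributes at most $1$ to $\alpha$, and by Lemma~\ref{mult}(1) the other cosets contribute nothing. Hence $\alpha\leq3$, $\alpha\leq|X\cap E|$, and $|X|\geq|X\cap E|+3\geq2\alpha$. If $X\neq X^{-1}$, then $|T|=2|X|$ and \eqref{shift} yields the contradiction
$$|X|^2\leq2|X|(|X|-\alpha)=\sum_{g\in T}|X\cap gX|\leq|X|^2-|X|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{cyclicH}]
(1) By Lemma~\ref{T} we have $T=H^\#$. Let $\lambda=|X\cap sH|$ and $\alpha=|X\setminus cX|$. Since $H\cap E=Z$, Lemma~\ref{mult}(1) shows that $\lambda\equiv1\pmod 3$, and that each of the $|X|/\lambda$ cosets of $H$ that meet $X$ contributes at most $1$ to $\alpha$. By \eqref{count} and \eqref{shift},
$$(h-\lambda)|X|=(h-1)\alpha\leq(h-1)|X|/\lambda.$$
So $\lambda(h-\lambda)\leq h-1$, that is, $\lambda\in\{1,h-1,h\}$. The congruence leaves only $\lambda=1$. Then $X$ contains no $Z$-coset, and $X\subseteq E$ by Lemma~\ref{mult}(1).

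(2) We may assume that $D$ is noncyclic. The basic sets of $\A^+$ that meet $E\setminus Z$ are disjoint from $H$ and define a partition of the three lines other than $Z$. A line forming a class by itself would be an $\A$-subgroup, by (1) applied to $\A^+$. So there is just one class. The corresponding basic set is $Z$-invariant by Lemma~\ref{mult}(1), and it remains to apply Lemma~\ref{symm}.
\end{proof}

\section{$S$-rings over $D$: nonregular basic sets}

This section consists of a sharper form of \cite[Lemma 4.2]{Ry2}.

\begin{theo}\label{nonreg}
Every nonregular basic set disjoint from $E$ is $Z$-invariant.
\end{theo}

\begin{proof}
By Lemma~\ref{symm} we may assume that $\A=\A^+$. Let $X$ be a counterexample, take $X_0$ and $\tau$ from Lemma~\ref{mult}, and put $X_1=X\setminus X_0$. The set $X_1$ is nonempty, $Z$-invariant, closed under inversion and disjoint from $Z$. Hence
\begin{equation}\label{half}
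|X_1|\geq6\geq|X_0|.
\end{equation}

Let $x\in X_0$. Since $x^{\tau^3}=x$ and $X^{(\tau)}\neq X$, the $\tau$-th power map permutes the three distinct basic sets $X$, $X^{(\tau)}$, $X^{(\tau^2)}$ cyclically. Their union $W$ is the union of $X_0Z$ and the images of $X_1$. So $W$ is $Z$-invariant, and therefore $H$-invariant. The coset $xH$ lies in $W$ and is preserved by the $\tau$-th power map, whence $|X\cap xH|=h/3$. As $X_1\subseteq X\cap cX$, formulas \eqref{count} and \eqref{shift} give
$$|T|\,|X_1|\leq\sum_{g\in H^\#}|X\cap gX|=\Bigl(\frac h3-1\Bigr)|X|\leq\frac{|T|\,|X|}{2}.$$
The last inequality follows from Lemma~\ref{T} and is strict unless statement (3) of that lemma holds.

Comparing with \eqref{half}, we see that $H=E$ is noncyclic and $|X_1|=6$. Thus $X_1=(yZ)^\pm\subseteq\langle y\rangle$ for some $y$, and all elements of order $|y|$ in $W$ belong to $\langle y\rangle$. This is impossible because $yE\subseteq W$.
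\end{proof}

\section{$S$-rings over $D$: regular basic sets}\label{secreg}

A basic set $X$ of $\A^+$ will be called \emph{special} if
\begin{equation}\label{special}
X=Y^\pm,\qquad Y=x\{e,\,sz,\,s^{-1}z\},\qquad |x|=3^m\geq9,\quad s\in E\setminus Z,\quad z\in Z.
\end{equation}
In this situation put $P=\langle x^3\rangle$. Each $v\in P$ is $x^{k-1}$ for some $k\equiv1\pmod3$, and then $Y^{(k)}=vY$. By (F4), the sets $(vY)^\pm$, $v\in P$, are basic sets of $\A^+$. Their union is $D_m\setminus D_{m-1}$, so $D_m$ and $D_{m-1}$ are $\A$-subgroups. The section has two main results.

\begin{theo}\label{reg}
Let $X$ be a basic set of $\A^+$ that is disjoint from $E$ and is not $Z$-invariant. Then all elements of $X$ have the same order $3^m$, and either $X$ is special or $D$ has a rigid element of order $3^m$.
\end{theo}

\begin{theo}\label{cyclo}
Suppose that $\A^+$ has a special basic set \eqref{special} with $z\neq e$. Then $x^3$ is rigid and $\A_{D_m}$ is cyclotomic.
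\end{theo}

\begin{proof}[Proof of Theorem \ref{reg}]
We may assume that $\A=\A^+$. The set $X$ is regular by Theorem~\ref{nonreg}. Take $x\in X$ and put $Y=X\cap xD_{m-1}$, so that $X=Y^\pm$. By Lemma~\ref{mult}(2), distinct elements of $Y$ generate distinct subgroups, so $|Y|\leq3$. If $|Y|=1$, then $x$ is rigid.

Let $Y=\{x,y\}$. As in \cite[Section 5]{Ry2}, the element $\und{X}^2-\und{X^{(2)}}$ shows that $(xy)^\pm\cup(xy^{-1})^\pm$ is an $\A$-set. This set does not contain $xyZ$, and $|xy^{-1}|<|xy|=3^m$. By Lemma~\ref{mult}(1), $xy$ is rigid.

Let $|Y|=3$. Then $D$ is noncyclic and $Y=\{y_0,y_1,y_2\}$ with $y_i\in xs^iP$, where $s\in E\setminus Z$ and $P=\langle x^3\rangle$. The union of the sets $X^{(k)}$, $3\nmid k$, is $D_m\setminus D_{m-1}$, so $D_{m-1}$ is an $\A$-subgroup. Put $u_i=y_{i+1}y_i^{-1}\in sP$, with indices modulo $3$. The part of $\und{X}^2$ supported on $D_{m-1}$ is
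\begin{equation}\label{diff}
2\,\und{Y}\,\und{Y^{-1}}=6e+2\sum_{i=0}^2(u_i+u_i^{-1}),
\end{equation}
so $V=\{u_0,u_1,u_2\}^\pm$ is an $\A$-set. Given a basic set $V'\subseteq V$, join $y,y'\in Y$ when $y'y^{-1}\in V'$. The degree of $y$ is $|yV'\cap X|$, so this graph is regular by (F2). A regular graph on three vertices that has an edge is a triangle. Hence $V$ is a basic set, and its elements enter \eqref{diff} with equal coefficients. So the $u_i$ are all equal or all distinct.

We claim that $V\subseteq E$. If the $u_i$ are equal or form a $Z$-coset, then $u_0^3=u_0u_1u_2=e$ and the claim follows. Otherwise $V$ has six elements and contains no $Z$-coset. If $V\nsubseteq E$, then by Lemma~\ref{mult} the elements of $V$ have one order $3^j$, $2\leq j<m$, and generate all three cyclic subgroups of this order. One of these subgroups lies in $P$, whereas $V\cap P=\varnothing$. This proves the claim.

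Thus $Y=x\{e,sc^i,s^{-1}c^j\}$ for some $i,j$. Replacing $s$ by $sc^{j-i}$ brings $Y$ to the form \eqref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclo}]
We may assume that $D=D_m=\langle x\rangle\times\langle s\rangle$. Below, $v$ ranges over $P$. Since $z\neq e$, we have the identity (also used in \cite{Ry2})
\begin{equation}\label{rds}
\und{Y}\,\und{Y^{-1}}=3e+\und{E\setminus Z}.
\end{equation}
So the part of $\und{(vY)^\pm}\;\und{X}$ supported on $D_{m-1}$ is $(v+v^{-1})(3e+\und{E\setminus Z})$. By (F1), every $v$ is rigid and $E\setminus Z$ is an $\A$-set. In particular, $P$, $Z$ and $E$ are $\A$-subgroups.

Define automorphisms of $D$ by
$$\beta:(x,s)\mapsto(xsz,\,sz^{-1}),\qquad\rho:(x,s)\mapsto(x,s^{-1}),\qquad\iota:(x,s)\mapsto(x^{-1},s^{-1}).$$
Both $\beta$ and $\rho$ fix $P$ pointwise. They act on the generating set $Y$ as a $3$-cycle and a transposition, respectively. So $\Sigma=\langle\rho,\iota\rangle$ normalizes $B=\langle\beta\rangle$. The orbits of $B$ are the sets
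$$\{v\},\qquad vY,\qquad (vY)^{-1},\qquad vsZ,\qquad vs^{-1}Z.$$

We first show that each of them lies in a basic set of $\A$. If $X$ is not basic, then it splits into two basic sets of size $3$. As $X$ meets just two $E$-cosets, (F2) forces these sets to be $Y$ and $Y^{-1}$. So $Y$ lies in a basic set, and by (F4) so does each of the sets $vY$ and $(vY)^{-1}$.

Next, the pairs $(y,y')\in Y\times vY$ with $y'\neq vy$ are the edges of a hexagon. By \eqref{rds}, the labels $y'y^{-1}$ identify these edges with the elements of $v(E\setminus Z)$. The two perfect matchings $\{(y,vy^{\beta^{\pm1}}):y\in Y\}$ correspond to $vsZ$ and $vs^{-1}Z$. Let $V$ be a basic set that meets $v(E\setminus Z)$, so that $V\subseteq D_{m-1}\setminus P$. In the subgraph formed by the edges with labels in $V$, a vertex $y\in Y$ has degree $|yV\cap(vY)^\pm|$ and a vertex $y'\in vY$ has degree $|y'V^{-1}\cap X|$. By (F2) this subgraph is regular, so it is a perfect matching or the whole hexagon. Hence each of $vsZ$ and $vs^{-1}Z$ lies in a basic set.

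\textbf{Case 1: $Y$ is a basic set of $\A$.} Then so is $vY$, and multiplying \eqref{rds} by $v$ shows that $\{v\}$ is basic. Hence multiplication by $v$ permutes the basic sets. If $sZ$ is basic, then $\A=\cyc(B,D)$. Otherwise $E\setminus Z$ is basic and $\A=\cyc(B\langle\rho\rangle,D)$.

\textbf{Case 2: $X$ is a basic set of $\A$.} Then so is $(vY)^\pm$. If $\{v\}$ is basic, then the $\A$-set $vX$ contains $vY$ and hence $(vY)^{-1}$. This gives $v^2Y=Y$, so $v=e$. Thus all the sets $v^\pm$ are basic.

The group $D_{m-1}/Z$ is the direct product of the cyclic groups generated by the rigid elements $x^3Z$ and $sZ$. Let $K$ consist of the elements of $\Sigma$ that preserve all basic sets of $\A_{D_{m-1}/Z}$. By Lemma~\ref{rigid}, these basic sets are the orbits of $K$. The group $K$ contains $\iota$ or $\iota\rho$: if $P=Z$, then $\iota\rho$ acts trivially on $D_{m-1}/Z$, and otherwise $(x^3Z)^\pm$ is a $K$-orbit of size $2$. Therefore the basic sets $v^\pm$ and $(vY)^\pm$ are orbits of $BK$. On the remaining part $D_{m-1}\setminus P$, the basic sets and the orbits of $BK$ are $Z$-invariant and agree modulo $Z$. So $\A=\cyc(BK,D)$.
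\end{proof}

\begin{corl}\label{cube}
If a basic set $X$ of $\A^+$ is disjoint from $E$ and has trivial radical, then $g^3$ is rigid for every $g\in X$.
\end{corl}

\begin{proof}
A special set with $z=e$ is $\langle s\rangle$-invariant. Since $\langle g^3\rangle$ depends only on $|g|$, the statement follows from Theorems~\ref{reg} and~\ref{cyclo}.
\end{proof}

\begin{remark}
For $m=n\geq3$ the $S$-ring $\cyc(B\Sigma,D)$ has the basic set $(x^3)^\pm(E\setminus Z)$ of size $12$. It is therefore missing from Table~1 in the arXiv version of \cite{Ry2}, where all groups have order at most $6$. Being cyclotomic, it does not affect the schurity theorem.
\end{remark}

\section{$S$-rings over $D$: wreath decomposition}\label{secwr}

We can now describe an arbitrary $S$-ring over $D$; compare \cite[Theorem 6.1]{Ry2}.

\begin{theo}\label{struct}
There are $\A$-subgroups $\{e\}<L\leq U$ such that $\A$ is the $U/L$-wreath product, $\A_{U/L}$ is rigid, and one of the following statements holds:
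\begin{enumerate}
\item $U<D$;
\item $\A$ is cyclotomic;
\item $D=H\times S$ for an $\A$-subgroup $S$ of order $1$ or $3$, and the basic sets of $\A$ are the sets $T_s$ and $T_sH^\#$, $s\in S$.
\end{enumerate}
\end{theo}

The proof needs a lemma saying that a special set controls all basic sets above it.

\begin{lemm}\label{up}
Suppose that $\A^+$ has a special basic set \eqref{special}, and put $L=\langle YY^{-1}\rangle$. Then $L$ is an $\A$-subgroup and $\A$ is the $D_m/L$-wreath product.
\end{lemm}

\begin{proof}
We may assume that $\A=\A^+$. The first assertion holds because $YY^{-1}=XX\cap D_{m-1}$. Let $V$ be a basic set outside $D_m$ and $R=\rad(V)$. To prove that $L\leq R$, it suffices to find $v\in P$ such that $vY$ lies in one $R$-coset. If the $\A$-subgroup $R$ has an element of order $3^m$, then it contains one of the sets $vY$. So let $R\leq D_{m-1}$.

Then $g^3\notin R$ for all $g\in V$. Hence $D/R$ is again a group of the kind under consideration, and the image of $V$ is a basic set of $\A_{D/R}$ that has trivial radical and consists of elements of order at least $9$. Fix $g\in V$. By Corollary~\ref{cube}, $g^3R$ is rigid. Since $|g^3|\geq3^m$, some power $y$ of $g^3$ belongs to one of the sets $vY$. The element $yR$ is rigid, so $yR\cup y^{-1}R$ is an $\A$-set and therefore contains $vY$. As $y^{-1}R$ and $vY$ lie in different cosets of $D_{m-1}$, we get $vY\subseteq yR$.
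\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
There are three cases.

\textbf{Case 1: $\A^+$ has a special basic set.} We use the notation of \eqref{special} and take $L$ from Lemma~\ref{up}. Thus $L=\langle s\rangle$ if $z=e$, and $L=E$ otherwise. The group $D_m/L$ is generated by $xL$, and the image of $X$ in it is $(xL)^\pm$. So all its elements are rigid. If $z=e$, then the sets $(vY)^\pm$ are also $L$-invariant and we take $U=D_{m-1}$. If $z\neq e$, then we take $U=D_m$ and apply Theorem~\ref{cyclo}.

\textbf{Case 2: there is no special set and $H=Z$.} Put $L=Z$. The element $c$ is rigid. Let $C$ be a cyclic subgroup of the largest order that contains $Z$ and has a rigid generator. Consider any basic set $X$ of $\A^+$ that is not $Z$-invariant. By (F2) it contains no $Z$-coset, so if it meets $E$, then it lies in $E$ by Lemma~\ref{mult}(1). If it does not meet $E$, then its elements have order at most $|C|$ by Theorem~\ref{reg}. In either case $X\subseteq CE$.

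If some line $S\neq Z$ is an $\A$-subgroup, take $U=CE=C\times S$. Then $\A_U$ and $\A_{U/L}$ are rigid, and $\A_U$ is cyclotomic by Lemma~\ref{rigid}.

Otherwise take $U=C$. Again $\A_U$ and $\A_{U/L}$ are rigid, and we only have to show that $X\subseteq C$. Suppose that $sw\in X$ with $s\in E\setminus Z$ and $w\in C$. By Lemma~\ref{cyclicH}(2), $X$ is disjoint from $E$, and $sZ$ lies in one basic set. By (F2), $X$ meets $s'w^\pm$ for each of the three elements $s'\in sZ$. So $X$ has two elements in one of the cosets $swZ$ and $sw^{-1}Z$. Since $X$ is regular, this contradicts Lemma~\ref{mult}(2).

\textbf{Case 3: there is no special set and $H\neq Z$.} Now $c$ is not rigid, so no element of order at least $9$ is rigid. By Theorem~\ref{reg} and Lemma~\ref{symm},
\begin{equation}\label{outside}
\text{every basic set disjoint from $E$ is $H$-invariant.}
\end{equation}

Suppose that $H$ is noncyclic, so that $E\leq H$. If $T=H\setminus S$ for a line $S$, take $U=L=S$. Otherwise take $U=L=H$; if $H=D$, then Lemma~\ref{T} gives statement (3) with $S=\{e\}$.

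Suppose that $H$ is cyclic. Then $H^\#$ is a basic set of $\A$ by Lemma~\ref{T}. If no line is an $\A$-subgroup, then by \eqref{outside} and Lemma~\ref{cyclicH}(2) we can again take $U=L=H$. So let a line $S=\langle s\rangle$ be an $\A$-subgroup; necessarily $S\neq Z$. Take $U=H\times S\geq E$ and $L=H$. In view of \eqref{outside}, it remains to find the basic sets inside the $\A$-set $S^\#H^\#$.

Let $X$ be one of them, and choose the generator $s$ so that $X$ meets $sH^\#$. Since $X$ is not $H$-invariant, it contains an element $y\in E$, and $|X\cap yZ|$ is $1$ or $2$. By Lemma~\ref{mult}(1) and (F2),
$$|X\cap sZ|\equiv|X\cap sH|=|X\cap yH|\equiv|X\cap yZ|\not\equiv0\pmod3.$$
Also $X\nsubseteq E$, for otherwise $E=\langle X,S\rangle$ and $Z=E\cap H$ would be $\A$-subgroups. By Lemma~\ref{cyclicH}(1), $X$ contains $sZ^\#$. Thus only one basic set meets $sH^\#$, and the same holds for $s^{-1}H^\#$. As $X$ and $T_s$ have the same image in $U/H$, we obtain $X=T_sH^\#$. So statement (1) or (3) holds.
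\end{proof}

\section{$S$-rings over $D$: schurity}

\begin{proof}[Proof of Theorem \ref{main}]
We prove by induction on the order that every abelian $3$-group $D$ with a cyclic subgroup of index at most $3$ is Schur. This class consists of the groups $\ZZ_{3^n}$ and $\ZZ_3\times\ZZ_{3^n}$, and it is closed under taking subgroups and quotients. Its members of exponent at most $3$ are covered by Lemmas~\ref{rigid} and~\ref{nine}.

Let $D$ have exponent at least $9$, let $\A$ be an $S$-ring over $D$, and take $U$ and $L$ from Theorem~\ref{struct}. If statement (1) holds, then $\A_U$ and $\A_{D/L}$ are schurian by induction, and $\A$ is schurian by Lemma~\ref{glue}. If statement (2) holds, then $\A$ is cyclotomic and hence schurian. If statement (3) holds, then the basic sets of $\A$ are the orbits of the stabilizer of $e$ in $\sym(H)\times\aut(\A_S)$, and this group contains all translations of $D$.
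\end{proof}

\end{document}
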